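\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}

\begin{document}

\begin{center}
{\bf Higher Symmetries of Infinite Generalized Toda Lattices}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip
\noindent Abstract \qquad {\it Generalized Toda lattices $\ddot u=K\exp(Hu)$ with infinitely many particles are classified by their local symmetries of arbitrary order. The couplings may vary from site to site, live on any graph of bounded degree and need not be Hamiltonian. Under nondegeneracy conditions, one smooth local symmetry that is not a point symmetry forces $HK$ to be, up to a scaling of its columns, one of five infinite Cartan matrices. For indecomposable lattices with band matrices all local symmetries are found. Only the ordinary Toda lattice has any beyond those inherited from the field theory.}

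\section{Introduction}

Martina, Lafortune and Winternitz \cite{MLW}, continuing Ref.~\cite{LWM}, applied Lie group methods to the generalized Toda field theories $u_{n,xy}=F_n$ and to the lattices
\begin{equation}
\ddot u_n=F_n=\sum_m K_{nm}e^{w_m},\qquad w_m=\sum_l H_{ml}u_l,
\label{lat}
\end{equation}
which describe the solutions depending only on $t=x+y$. For $n\in\Z$ and real band matrices $H$, $K$ they showed that every point symmetry of eq.~(\ref{lat}) is inherited from the field theory (Theorem 2 of Ref.~\cite{MLW}). They also treated the semi-infinite systems of the series $A$, $B$, $C$, $D$ one at a time. Their article ends by asking for which $H$ and $K$ there are symmetries that involve derivatives of $u_n$, or are nonlocal.

Much is known about neighbouring problems. The Toda lattice and its versions for root systems are integrable \cite{Fl,Bo,Ko}. Converse theorems for finitely many particles with Euclidean kinetic energy are due to Adler and van Moerbeke \cite{AvM}, who require algebraic integrability, and to Kozlov and Treshchev \cite{KT}, who require a complete set of polynomial integrals. See also Ref.~\cite{SY} for finite field theories and Ref.~\cite{KKT} for recent work on nearest neighbour Hamiltonians. On the infinite line, Yamilov classified the nearest neighbour equations of Toda type \cite{Ya}, and Levi and Yamilov extended the integrability conditions to $n$-dependent coefficients \cite{LY}. Necessary conditions for evolutionary lattices of longer range are given in Refs.~\cite{Ad,MNW}. Adler and Habibullin \cite{AH} studied boundary conditions compatible with the hierarchy of the ordinary Toda lattice. To our knowledge no classification is available for eq.~(\ref{lat}) with arbitrary range and arbitrary site dependence.

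The purpose of this article is to give one, for infinitely many particles. We assume the existence of only one symmetry. It may be any smooth local function of the time, the positions and the velocities, and it may also depend on one layer of nonlocal variables. The matrix $HK$ need not be symmetrizable, and its diagonal may vanish.

Section 2 states the results and applies them to special cases. In Section 3 we derive conditions on polynomial symmetries from the poles of formal solutions. The use of such resonances goes back to Poincar\'e, and our version is in the spirit of Refs.~\cite{KT,ZS}. In Section 4 we prove that every smooth local symmetry is polynomial. In Section 5 we solve the resonance conditions and obtain the Cartan matrices. Section 6 returns to the variables $u_n$.

\section{Local symmetries of infinite generalized Toda lattices}

\subsection{General results}

The indices run over a countably infinite set $I$. We call a matrix {\it regular} if the number of nonzero entries in a row or column is bounded, and if no nontrivial finite linear combination of its rows, or of its columns, vanishes. We assume that $H$ and $K$ are regular. Then so is
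\[
A=HK .
\]
We draw an arrow $i\to j$ if $i\ne j$ and $A_{ij}\ne0$. Paths follow the arrows and do not repeat vertices. Adjacency and connected components ignore the direction of arrows. Our second assumption is

\medskip
\noindent (G) {\it every vertex is the first vertex of an infinite path and the last vertex of an infinite path.}
\medskip

\noindent By K\"onig's lemma, (G) holds whenever $A$ is irreducible. We shall see that it also holds for the band matrices of Ref.~\cite{MLW}, unless $A$ is diagonal.

A family $q=(q_n)$ is {\it local} if each $q_n$ is a smooth function of $t$ and of $u_m,\dot u_m$, $m\in\Omega_n$, where for some $R$ each $\Omega_n$ has at most $R$ elements and each index lies in at most $R$ of these sets. An example is $\Omega_n=[n-r,n+r]$ for $I=\Z$. Higher derivatives of $u$ can be eliminated by eq.~(\ref{lat}) without losing locality. The family is a {\it symmetry} if
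\begin{equation}
D_t^2q_n=\sum_mK_{nm}e^{w_m}(Hq)_m ,
\label{sym}
\end{equation}
where $D_t$ is the total derivative along eq.~(\ref{lat}). The inherited point symmetries $P$, $D$, $U$, $W$ of Ref.~\cite{MLW} are, up to sign,
\begin{equation}
q=\dot u,\qquad q=t\dot u+2\rho,\qquad q=\psi,\qquad q=t\psi ,
\label{point}
\end{equation}
where $(H\rho)_n=1$ and $H\psi=0$. The remaining generators $Z_{jl}$ found there contain infinite sums and are not local. They satisfy $Hq=0$, so they do not act on $w$.

We introduce potentials $v$ by $u=Kv$ and put
\[
p_j=\dot v_j,\qquad w=Av,\qquad a_j=e^{w_j},\qquad b=Ap,\qquad \partial_j=\partial/\partial p_j .
\]
The lattice is then covered by $\dot p_j=a_j$, and
\[
D_t=\partial_t+\sum_j\left(p_j\partial_{v_j}+a_j\partial_j\right),\qquad D_ta_j=a_jb_j .
\]
If $q$ is a local symmetry, then $Q=Hq$ is local in $(v,p)$ and satisfies
\begin{equation}
D_t^2Q_i=\sum_jA_{ij}a_jQ_j .
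\label{det}
\end{equation}
We call any solution of eq.~(\ref{det}) that is local in $(v,p)$ a {\it potential symmetry}. It is in general nonlocal in $u$. The families $Q=b$ and $Q=tb+2$ are always solutions.

Let $e_n$ be orthonormal vectors and $\alpha_n=e_n-e_{n+1}$. The system $A_\infty$ consists of the $\alpha_n$ with $n\in\Z$, and $A_{+\infty}$ of those with $n\ge1$. The systems $B_\infty$, $C_\infty$, $D_\infty$ are obtained from $A_{+\infty}$ by adding $\alpha_0=-e_1$, $-2e_1$, $-e_1-e_2$, respectively. A matrix is {\it of Cartan type} if, after relabelling,
\begin{equation}
A_{ij}=\frac{2(\alpha_i,\alpha_j)}{(\alpha_j,\alpha_j)}\,\kappa_j,\qquad \kappa_j\ne0,
\label{cartan}
\end{equation}
for one of these five systems.

\begin{theorem}
Let $A$ be regular and satisfy (G), and let $I_0$ be a connected component of its graph. If $A$ is not of Cartan type on $I_0$, then every potential symmetry has the form
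\[
Q_i=c_1b_i+c_2(tb_i+2),\qquad i\in I_0,
\]
with constant $c_1,c_2$. If $A$ is of Cartan type on $I_0$, there are infinitely many linearly independent potential symmetries supported on $I_0$.
\end{theorem}

\begin{theorem}
Let $H$ and $K$ be regular. Suppose that $HK$ satisfies (G), has a connected graph and is not of Cartan type. Then every local symmetry of the lattice (\ref{lat}) is a linear combination of the point symmetries (\ref{point}).
\end{theorem}

Now take the class of Theorem 2 of Ref.~\cite{MLW}. Here $I=\Z$ and
\begin{equation}
\begin{array}{ll}
H_{n,n+s}=0\ \mbox{ for } s\notin[h_1,h_2],\quad & H_{n,n+h_1}H_{n,n+h_2}\ne0,\\[2pt]
K_{n+s,n}=0\ \mbox{ for } s\notin[k_1,k_2], & K_{n+k_1,n}K_{n+k_2,n}\ne0,
\end{array}
\label{band}
\end{equation}
for all $n$. The entries are otherwise arbitrary.

\begin{theorem}
Let $H$ and $K$ satisfy (\ref{band}) and let the graph of $HK$ be connected. Then the local symmetries of eq.~(\ref{lat}) are spanned by (\ref{point}), unless a substitution $z_n=u_{n+k_1}/\mu_n$ with constants $\mu_n\neq0$ turns it into the Toda lattice
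\begin{equation}
\ddot z_n=\kappa_ne^{z_n-z_{n+1}}-\kappa_{n-1}e^{z_{n-1}-z_n}.
\label{toda}
\end{equation}
In that case they are spanned by (\ref{point}) and the flows of the Toda hierarchy.
\end{theorem}

\subsection{Special cases}

{\bf A. The systems of types I, II and III of Ref.~\cite{MLW}.} Type I is eq.~(\ref{toda}) with $\kappa_n=-1$. In types II and III one of $H$, $K$ is the identity and the other is the Cartan matrix $A_\infty$. All three have infinitely many potential symmetries. By Theorem 3, types II and III have no local symmetries other than (\ref{point}).

\medskip
\noindent{\bf B. Unequal masses.} For $m_n\ddot u_n=e^{u_{n-1}-u_n}-e^{u_n-u_{n+1}}$ we have $A_{n-1,n}=1/m_n$ and $A_{n+1,n}=1/m_{n+1}$. This is of Cartan type only if all masses are equal. A single impurity therefore removes every higher local or potential symmetry.

\medskip
\noindent{\bf C. Semi-infinite lattices.} Modify any number of equations near the end of a semi-infinite lattice, keeping $A$ regular and irreducible. Then a potential symmetry other than translation and dilation exists exactly for the four series $A$, $B$, $C$, $D$. Regularity cannot be dropped. Sklyanin's integrable boundary potential $c_1e^{-u_1}+c_2e^{-2u_1}$ \cite{Sk} gives two proportional rows.

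\medskip
\noindent{\bf D. Higher dimensions.} The lattice $\ddot u_n=\sum_{|m-n|=1}(e^{u_m}-e^{u_n})$ on $\Z^N$, $N\ge2$, has no local symmetries except translation and dilation.

\medskip
The bound $R$ is essential. For a tridiagonal matrix with nonzero outer diagonals, any two functions $Q_0$, $Q_1$ extend to a solution of eq.~(\ref{det}) whose range grows with $|i|$.

\section{Formal solutions and resonances}

For a set $S$ of indices we write $\ell_S=\sum_{j\in S}b_j$. The $b_j$ are linearly independent, so different finite nonempty sets give nonproportional forms. A finite set $S$ is {\it rooted at} $j\in S$ if each of its vertices can be reached from $j$ by a path inside $S$.

Treat the $p_j$ as constants and introduce formal variables with $\dot\epsilon_j=b_j\epsilon_j$. Let $\gamma$ run over nonzero multi-indices and put $b(\gamma)=\sum\gamma_jb_j$. The relations
\begin{equation}
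\hat a_j=\epsilon_j\exp(A\zeta)_j=\sum_\gamma N_j^\gamma\epsilon^\gamma,\qquad
\zeta_j=\sum_\gamma\frac{N_j^\gamma}{b(\gamma)^2}\,\epsilon^\gamma,\qquad \hat p=p+\dot\zeta
\label{formal}
\end{equation}
determine the $N^\gamma_j$ recursively. Since $\ddot\zeta=\hat a$, the pair $(\hat a,\hat p)$ solves the equations of motion. The coefficient $N_j^\gamma$ vanishes unless $\gamma_j>0$. It is a rational function of $b$ with poles only on the hyperplanes $b(\gamma')=0$, $0<\gamma'<\gamma$.

We identify a finite set $S$ with its indicator. Let $J(t,a,p)$ be a polynomial with {\it constant term} $J^0=J|_{a=0}$. Then the coefficient of $\epsilon^S$ in $J(t,\hat a,\hat p)$ is
\begin{equation}
\ell_S^{-1}\sum_{k\in S}N_k^S\,\partial_kJ^0+(\mbox{terms without a pole along }\ell_S=0).
\label{coef}
\end{equation}

\begin{lemma}\label{tree}
If $S$ is rooted at $j$, then $N^S_j$ does not vanish identically on the hyperplane $\ell_S=0$.
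\end{lemma}

\begin{proof}
Expanding the exponential in (\ref{formal}) and iterating gives
\begin{equation}
N_j^S=\sum_{\rm trees}\ \prod_{k\in S\setminus j}\frac{A_{k^-k}}{\ell_{S_k}^2}.
\label{trees}
\end{equation}
The sum is over trees on $S$ with root $j$, the vertex $k^-$ is the parent of $k$, and $S_k$ consists of $k$ and its descendants. This expression does not contain $b_j$, so it suffices to show that it is not zero.

Take $b_k>0$ and use $\ell^{-2}=\int_0^\infty\tau e^{-\tau\ell}d\tau$ with $\tau_k=t_k-t_{k^-}$ and $t_j=0$. Any choice of parents with smaller values of $t$ defines a tree with root $j$. Hence
\[
N_j^S=\int_{t_k>0}e^{-\sum b_kt_k}\prod_{k\in S\setminus j}\Big(\sum_{i\in S}A_{ik}\max(t_k-t_i,0)\Big)\,dt .
\]
Order $S$, starting from $j$, so that every other vertex receives an arrow from an earlier one. On the open cone where the $t_k$ increase in this order, every factor is a nonzero linear form. The Laplace transform is injective, so $N_j^S\ne0$.
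\end{proof}

For a family $f$ we write $F_S=\sum_{i\in S}f_i$.

\begin{lemma}\label{res}
Let $Q$ be a solution of eq.~(\ref{det}) whose components are polynomials in $t,a,p$, with constant term $f^0+tf^1$. Put $\nabla=\sum_kf_k^1\,\partial/\partial b_k$. For every finite $S$ and $j\in S$, the function
\begin{equation}
\left(F^0_S+tF^1_S+\nabla\right)\left(N_j^S/\ell_S^2\right)
\label{pole}
\end{equation}
has at most a simple pole along $\ell_S=0$.
\end{lemma}

\begin{proof}
The derivation $\delta=\nabla+\sum_k(f_k^0+tf_k^1)\epsilon_k\partial/\partial\epsilon_k$ commutes with $d/dt$ on series with coefficients rational in $b$. Put $y=f^0+tf^1+A\,\delta\zeta$. Then $\delta\hat a_j=\hat a_jy_j$, so $\ddot y_i=\sum_jA_{ij}\hat a_jy_j$. The series $Q(t,\hat a,\hat p)$ solves the same equation and has the same constant term. The operator $(\partial_t+b(\gamma))^2$ is injective on polynomials in $t$, so the two series agree.

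By (\ref{coef}), the coefficient of $\epsilon^S$ in $A\,\delta\zeta$ has at most a simple pole. The columns of $A$ are independent, so the same holds for $\delta\zeta$.
\end{proof}

\begin{lemma}\label{cond}
Let $Q$ be a solution of eq.~(\ref{det}) that is polynomial in $a,p$ and independent of $t$, with constant term $f$. Then $\ell_S$ divides $F_S$ for every rooted set $S$. In particular $f_j=b_jh_j$ with polynomial $h_j$. Moreover,
\begin{equation}
\partial_jf_i\equiv A_{ij}h_j,\qquad \partial_jh_j\equiv0\pmod{b_j}.
\label{cong}
\end{equation}
\end{lemma}

\begin{proof}
The divisibility follows from Lemmas \ref{tree} and \ref{res} with $f^1=0$. Now set $a_k=0$ for $k\ne j$, which is compatible with $D_t$. Write $Q_i=f_i+a_jg_i+O(a_j^2)$ and $G_i=\partial_jf_i+b_jg_i$. The orders $a_j$ and $a_j^2$ of eq.~(\ref{det}) give
\[
b_jG_i=A_{ij}f_j,\qquad \partial_jG_i\equiv A_{ij}g_j\pmod{b_j}.
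\]
Thus $G_i=A_{ij}h_j$, which proves the first congruence. The column $j$ is not zero, so $\partial_jh_j\equiv g_j$. On the other hand, $G_j=A_{jj}h_j$ and $\partial_jb_j=A_{jj}$ give $g_j=-\partial_jh_j$. The second congruence follows.
\end{proof}

\section{Reduction to polynomial symmetries}

\begin{proposition}\label{poly}
Let $A$ be regular and satisfy (G). Every potential symmetry is polynomial in $a$ and $p$, has degree at most one in $t$, and is determined by its constant term.
\end{proposition}

Let $\Lambda$ be the additive group generated by the linear forms $A_{ij}v_j$. For each $j$ there are finitely many of these, so $\Lambda$ is free abelian. Hence the ring
\[
\E=\R[p]\,[e^\lambda:\lambda\in\Lambda]
\]
is a unique factorization domain. It contains $a$ and $b$ and is stable under $D_t$. We write $\lambda(p)$ for the form $\lambda$ evaluated at $p$.

\subsection{Two lemmas}

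\begin{lemma}\label{darboux}
If $0\ne\omega\in\E$ divides $D_t\omega$, then $\omega$ is a unit.
\end{lemma}

\begin{proof}
We first show that $D_tJ=0$, $J\in\E$, implies that $J$ is constant. Write $J=\sum e^\lambda J^\lambda(p)$. Then
\[
\lambda(p)J^\lambda=-\sum_j\partial_jJ^{\lambda-w_j}.
\]
So if $\lambda\ne0$ occurs in $J$, some $\lambda-w_j$ occurs too. There are finitely many exponents and the $w_j$ are independent, so this descent ends at $0$. Thus $J$ is a polynomial in $a,p$, and it vanishes if $J^0=0$. It remains to show that $J^0$ is constant.

Suppose not. Take an infinite path starting at an index $k$ with $\partial_kJ^0\ne0$, and let $j$ be the last such index on it. Let $S$ be any segment of the path beginning at $j$. The series $J(\hat a,\hat p)$ is constant in time, so the coefficient (\ref{coef}) vanishes. By Lemma \ref{tree}, $\ell_S$ divides $\partial_jJ^0$. This is impossible for infinitely many $S$.

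Now let $D_t\omega=\theta\omega$. Comparing degrees in $p$ gives $\theta=\theta_0+\theta_1$, with $\theta_s$ homogeneous of degree $s$ in $p$. The part $\sum e^\lambda\omega_\lambda$ of highest degree in $\omega$ satisfies
\[
\sum\lambda(p)e^\lambda\omega_\lambda=\theta_1\sum e^\lambda\omega_\lambda .
\]
Order the group $\Lambda$ and compare the largest and the smallest exponents. This shows that $\theta_1$ is independent of $v$, and so $\theta_1=\lambda(p)$ for some $\lambda\in\Lambda$.

We finish by time reversal, as in Ref.~\cite{MP}. The element $\omega^*(v,p)=\omega(v,-p)$ satisfies $D_t\omega^*=(\theta_1-\theta_0)\omega^*$. Hence $e^{-2\lambda}\omega\omega^*$ is killed by $D_t$ and is a nonzero constant.
\end{proof}

Let $V\subset I$ be finite and nonempty. For a family $y$ supported on $V$, eq.~(\ref{det}) reads
\[
D_tY=MY,\qquad O_0Y=0,\qquad Y=(y_j,D_ty_j)_{j\in V}.
\]
Here the finitely many nonzero rows of $O_0$ are the expressions $\sum_{j\in V}A_{ij}a_jy_j$ with $i\notin V$. Put $O_{k+1}=D_tO_k+O_kM$. These matrices are polynomial in $a,b$. Together they form the observability matrix of control theory \cite{SM}.

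\begin{lemma}\label{obs}
The rows of $O_0,\dots,O_{2|V|-1}$ have rank $2|V|$ over the field of rational functions of $a,b$.
\end{lemma}

\begin{proof}
Once the row space of $O_0,\dots,O_k$ stops growing with $k$, it never grows again. So we may use all the $O_k$.

Let $\nu_j$ be the length of a shortest path from $I\setminus V$ to $j$. It is finite by (G), and $A_{ij}\ne0$ implies $\nu_j\le\nu_i+1$. By induction on $k$, every term in the two columns of $O_k$ belonging to $j$ has degree at least $\nu_j$ in $a$. The terms of degree exactly $\nu_j$ obey the same recursion with two changes: $b$ is held constant, and $A_{ij}$ is replaced by zero unless $\nu_j=\nu_i+1$. A maximal minor of this truncated matrix is the part of degree $2\sum\nu_j$ of the corresponding original minor.

It therefore suffices to show that the truncated matrix has full rank when $a_j=1$ and the $b_j$ are real numbers independent over $\mathbb{Q}$. By analyticity, a null vector is the initial value of a solution of
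\[
\ddot y_i=\sum_{j:\ \nu_j=\nu_i+1}A_{ij}e^{b_jt}y_j\quad(i\in I),\qquad y_i=0\quad(i\notin V).
\]
By downward induction on $\nu_j$, each $y_j$ is a sum of terms $t^se^{\beta t}$, where $\beta$ is a sum of numbers $b_k$ with $\nu_k>\nu_j$. So the functions $e^{b_jt}y_j$ with a given value of $\nu_j$ have no exponent in common. Hence $y_i=0$ implies $y_j=0$ whenever $i\to j$ and $\nu_j=\nu_i+1$. Starting outside $V$ we obtain $y=0$.
\end{proof}

\subsection{Proof of Proposition \ref{poly}}

{\bf 1. The components are quotients.} Let $Q$ be a potential symmetry with dependence sets $\Omega_i$, and fix $n$. Let $V$ consist of $n$ and all $i$ with $\Omega_i\cap\Omega_n\ne\emptyset$. Then $|V|\le R^2+1$.

Let $\F$ be the $\E$-module generated by the smooth functions of $t$ and of finitely many $v_m,p_m$ with $m\notin\Omega_n$. It is stable under $D_t$ and contains $Q_i$ for $i\notin V$. For $Y=(Q_j,D_tQ_j)_{j\in V}$, eq.~(\ref{det}) gives $D_tY\equiv MY$ and $O_0Y\equiv0$ modulo $\F$. Thus $O_kY\equiv0$ for all $k$.

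By Lemma \ref{obs} and Cramer's rule, $\Delta Q_n\in\F$ for some nonzero polynomial $\Delta(a,b)$. Each application of $D_t$ raises the degree in the $p_m$, $m\in\Omega_n$, by at most one. So the degree of $\Delta Q_n$ in these variables is bounded in terms of $R$ alone.

Now give the variables with indices outside $\Omega_n$ numerical values for which $\Delta$ does not vanish identically. This does not affect $Q_n$. We get
\begin{equation}
Q_n=G_n/\Delta_n,\qquad G_n\in C^\infty(\R)\otimes\E,\quad \Delta_n\in\E .
\label{quot}
\end{equation}
Here $G_n$ and $\Delta_n$ involve only variables with indices in $\Omega_n$, and $\deg_pG_n$ is bounded independently of $n$.

\medskip
\noindent{\bf 2. There are no poles.} Suppose some $Q_i$ has a pole along an irreducible $\omega\in\E$. A nonunit cannot divide two elements in disjoint sets of variables, so only finitely many components have such a pole. Choose $Q_i$ with the largest order $s\ge1$. By Lemma \ref{darboux}, $\omega$ does not divide $D_t\omega$. Hence $D_t^2Q_i$ has a pole of order exactly $s+2$, contradicting eq.~(\ref{det}). Therefore
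\[
Q_i=\sum_\lambda e^\lambda Q_i^\lambda(t,p)
\]
is a finite sum. By (\ref{quot}), its coefficients are polynomials in $p$ of uniformly bounded degree.

\medskip
\noindent{\bf 3. The exponents.} The coefficient of $e^\lambda$ in eq.~(\ref{det}) expresses $(\partial_t+\lambda(p))^2Q_i^\lambda$ through coefficients with exponents $\lambda-w_j$ and $\lambda-w_j-w_k$. The operators acting on the latter do not raise the degree in $p$. If $\lambda\ne0$ and $Q_i^\lambda\ne0$, the left hand side has degree $\deg_pQ_i^\lambda+2$. So one of these lower exponents occurs, in some component, with a strictly larger degree.

The degrees are bounded, so this descent ends at $\lambda=0$. Thus $Q$ is polynomial in $a$, and it vanishes if its constant term $f$ does. Finally, eq.~(\ref{det}) at $a=0$ gives $\partial_t^2f=0$. The potential symmetry $\partial_t^2Q$ then has zero constant term and vanishes. \hfill$\Box$

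\section{Reduction to Cartan matrices}

Let $Q$ be a potential symmetry independent of $t$. In this section $f$ denotes the homogeneous part of degree $d$ of its constant term. It satisfies the conclusions of Lemma \ref{cond}, and $f_i$ involves only the $p_m$ with $m\in\Omega_i$.

If $d=0$, then $f=0$. If $d=1$, the $h_j$ are constants, and the rooted set $\{i,j\}$ gives $h_i=h_j$ for adjacent vertices. So $f$ is a multiple of $b$ on each component. The other degrees are covered by the following result.

\begin{proposition}\label{class}
If $d\ge2$ and $f_{j_0}\ne0$, then $A$ is of Cartan type on the component of $j_0$.
\end{proposition}

\subsection{Sums along a path}

Fix an infinite path $j_0\to j_1\to\cdots$. Put $T_n=\{j_n,j_{n+1},\dots\}$ and $\sigma_n=\ell_{T_n}$. The sums $\ell_S$ and $F_S$ make sense for infinite $S$, because each variable occurs in only finitely many terms. We call $S$ {\it admissible} if, for all large $n$, it contains $T_n$ and $S\setminus T_n$ is finite and rooted. Every $T_n$ is admissible.

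\begin{lemma}\label{power}
Each $\sigma_n$ involves finitely many variables. There is a constant $c\ne0$ such that $F_S=c\,\ell_S^d$ for all admissible $S$.
\end{lemma}

\begin{proof}
For $m<n$ put $\ell=\sigma_m-\sigma_n$ and $F=F_{T_m\setminus T_n}$. By Lemma \ref{cond}, $F=\ell h$ for a polynomial $h$. If $p_x$ occurs in $\ell$, put $X_x=\partial_xF/\partial_x\ell$. This polynomial is homogeneous of degree $d-1\ge1$ and equals $h$ on the hyperplane $\ell=0$. It involves only variables with indices in the finite set $V_x$, the union of $\{x\}$ and all $\Omega_i$ containing $x$. Each index lies in finitely many sets $V_x$.

Suppose that $\sigma_0$, and hence every $\sigma_m$, involves infinitely many variables. For given $m$ choose three of them, $p_x,p_y,p_z$, with $V_x,V_y,V_z$ pairwise disjoint. For large $n$ all three occur in $\ell$. Then $X_x$ and $X_y$ agree on $\ell=0$ and do not contain $p_z$, so they are equal. They have no variable in common, so they vanish. Thus $F$ is independent of $p_x$ and vanishes on $\ell=0$, whence $F=0$. Taking $m=0$ and $m=1$ gives $f_{j_0}=0$, a contradiction.

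So each $\sigma_n$ is a finite sum. At most one of them is zero, and each variable occurs in only finitely many. Fix $m$ with $\sigma_m\ne0$ and a variable $p_x$ occurring in $\sigma_m$. Let $n$ be large and let $p_y$ occur in $\sigma_n$. Then the pairs $(\sigma_m,X_x)$ and $(\sigma_n,X_y)$ involve disjoint sets of variables, and $X_x=X_y$ whenever $\sigma_m=\sigma_n$. Hence $X_x$ is a function of $\sigma_m$ alone, say $X_x=cd\,\sigma_m^{d-1}$.

The polynomial $F-c(\sigma_m^d-\sigma_n^d)$ is independent of $p_x$ and vanishes on $\ell=0$, so it is zero. The constant $c$ is independent of $n$ for large $n$, because $\partial_xF$ is. Letting $n\to\infty$ gives $F_{T_m}=c\sigma_m^d$. Hence $F_{T_n}=c\sigma_n^d$ for all large $n$.

If $S$ is admissible and $n$ is large, Lemma \ref{cond} shows that $\ell_S-\sigma_n$ divides $F_S-c\sigma_n^d$. It then also divides $F_S-c\ell_S^d$. For large $n$ the form $\sigma_n$ contains a variable absent from $F_S$ and $\ell_S$, so $F_S=c\ell_S^d$. Finally, $f_{j_0}=c(\sigma_0^d-\sigma_1^d)$ shows that $c\ne0$.
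\end{proof}

\begin{lemma}\label{rules}
Let $S'$ and $S'\cup\{j\}$ be admissible, with $j\notin S'$, and put $\lambda=\ell_{S'}$.
\begin{itemize}
\item[(a)] If $\lambda$ is not a multiple of $b_j$, then $\partial_j(2\lambda+b_j)=0$.
\item[(b)] If $S$ is admissible and $\partial_j\ell_S\ne0$, then $\ell_S\equiv\pm\lambda\pmod{b_j}$.
\item[(c)] If $S''\ne S'$ has the same properties as $S'$, then $\ell_{S'}+\ell_{S''}+b_j=0$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{power}, $f_j=c\left((\lambda+b_j)^d-\lambda^d\right)$. Modulo $b_j$ this gives
\[
h_j\equiv cd\,\lambda^{d-1},\qquad \partial_jh_j\equiv c\binom d2\lambda^{d-2}\,\partial_j(2\lambda+b_j).
\]
Part (a) is the second congruence in (\ref{cong}). Summing the first one over $i\in S$ gives $(\partial_j\ell_S)(\ell_S^{d-1}-\lambda^{d-1})\equiv0$, which proves (b).

For real $\beta\ne0$, the function $x\mapsto(x+\beta)^d-x^d$ is strictly monotone if $d$ is even. If $d$ is odd, it is symmetric about $-\beta/2$ and strictly monotone on either side. Comparing the two expressions for $f_j$ we see that
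\[
b_j(\ell_{S'}-\ell_{S''})(\ell_{S'}+\ell_{S''}+b_j)=0
\]
identically. The first two factors are nonzero, since the rows of $A$ are independent. This proves (c).
\end{proof}

\subsection{The infinite chain}

The differences $\sigma_n-\sigma_{n+1}$ are independent, so the $\sigma_n$ satisfy at most one linear relation, up to a factor. After discarding finitely many initial vertices they are independent. From now on we denote the vertex $j_n$ by $n$.

Apply Lemma \ref{rules} with $j=n$ and $\lambda=\sigma_{n+1}$. Part (b) gives $\partial_n\sigma_m=0$ for $m\ne n,n+1$, and part (a) gives $\partial_n(\sigma_n+\sigma_{n+1})=0$. Thus
\begin{equation}
\partial_n\sigma_m=\kappa_n(\delta_{mn}-\delta_{m,n+1}),\qquad\kappa_n\ne0 .
\label{chain}
\end{equation}
Here $\kappa_n=-A_{n-1,n}\ne0$ once one more initial vertex is discarded.

We call a sequence of distinct vertices a {\it chain} if it ends in our path and its tail sums $\sigma_n=\ell_{T_n}$ satisfy (\ref{chain}) for all its labels $m,n$. On a chain,
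\[
A_{mn}=\kappa_n(2\delta_{mn}-\delta_{m,n+1}-\delta_{m,n-1}).
\]
So consecutive vertices are joined by arrows in both directions. By (\ref{chain}), a finite combination of the $\sigma_m$ that is killed by all the $\partial_n$ has zero coefficients. In particular the $\sigma_m$ are independent.

Extend the chain backwards as long as possible and call the result $T$. Its labels run over $\Z$ or, after a shift, over $1,2,\dots$.

Let $k\notin T$ be adjacent to $T$, and let $m$ be the largest label of a vertex adjacent to $k$. Then $T_n\cup\{k\}$ is admissible for every label $n\le m$. By (c), $\sigma_n+\sigma_{n'}+b_k=0$ for any two different labels $n,n'\le m$. So there are at most two such labels. If $T$ is doubly infinite, it therefore has no neighbours, and we have the type $A_\infty$.

\subsection{The end of the chain}

Now let $T=\{1,2,\dots\}$. We claim that every neighbour $k$ of $T$ satisfies one of
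\begin{equation}
\begin{array}{lll}
(B)\quad & m=1,\quad & b_k=-\sigma_1,\\
(C) & m=1, & b_k=-2\sigma_1,\\
(D) & m=2, & b_k=-\sigma_1-\sigma_2 .
\end{array}
\label{ends}
\end{equation}
For $m=2$ this was just shown. Let $m=1$ and put $\sigma_0=\sigma_1+b_k$. Then
\[
\partial_n\sigma_0=\partial_k\sigma_n=0\quad(n\ge2),\qquad\partial_k\sigma_1=A_{1k}.
\]

\noindent{\bf 1. The case $\partial_1\sigma_0\ne0$.} Part (b) with $j=1$ gives $\sigma_0=\pm\sigma_2+\theta b_1$ for a constant $\theta$. The upper sign would make $b_k$ a multiple of $b_1$. With the lower sign, $\partial_2\sigma_0=0$ forces $\theta=-1$. So $\sigma_0=-\sigma_1$, which is $(C)$.

\medskip
\noindent{\bf 2. The case $\partial_1\sigma_0=0$.} Now $A_{k1}=-\kappa_1$, so $k\to1$. If $\sigma_1$ is a multiple of $b_k$, applying $\partial_1$ gives $(B)$.

Otherwise part (a) with $j=k$ gives $\partial_k\sigma_0=-A_{1k}$. If $A_{1k}\ne0$, then $k$ extends the chain, which is excluded. If $A_{1k}=0$, then $\partial_k\sigma_1=\partial_kb_k=0$, so the column $k$ vanishes on $T\cup\{k\}$. This column is not zero, so some other vertex has an arrow $k'\to k$. The set $S=T\cup\{k,k'\}$ is admissible, and $\partial_k\ell_S=A_{k'k}\ne0$. By (b), $\ell_S$ is a combination of $\sigma_1$ and $b_k$. Hence $\partial_k\ell_S=0$, a contradiction. This proves (\ref{ends}).

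\medskip
Each of the three forms in (\ref{ends}) is congruent modulo $b_1$ to a nonzero multiple of $\sigma_1$. Two different neighbours $k,k'$ would thus give a linear relation between $b_k$, $b_{k'}$ and $b_1$. So $T$ has at most one neighbour. If it has none, we have the type $A_{+\infty}$.

Suppose it has one, $k$. By (\ref{chain}) and (\ref{ends}) there is an arrow from $k$ into $T$. Moreover, the span $\Sigma$ of the $\sigma_n$ equals the span of the $b_i$, $i\in T\cup\{k\}$.

We show that no further vertex $k'$ is adjacent to $k$. Such a vertex is not adjacent to $T$, so $\partial_{k'}$ kills $\Sigma$ and $A_{kk'}=0$. Hence $k'\to k$, and $S=T\cup\{k,k'\}$ is admissible. Since $\ell_S\notin\Sigma$, part (b) gives $\partial_j\ell_S=0$ for all $j\in T\cup\{k\}$. For $j\in T$ this says $\partial_j(\sigma_1+b_k)=0$, so $\sigma_1+b_k=0$. For $j=k$ it then says $A_{k'k}=0$, a contradiction.

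The component is therefore $T\cup\{k\}$. Its row $k$ is given on $T$ by (\ref{chain}) and (\ref{ends}). Applying $\partial_k$ to (\ref{ends}) gives $A_{kk}=-A_{1k}$ in case $(B)$ and $A_{kk}=-2A_{1k}$ in case $(C)$. In case $(D)$, part (a) with $\lambda=\sigma_2$ gives $A_{1k}=0$, and then $A_{kk}=-2A_{2k}$. The column $k$ is not zero, so $\kappa_0=A_{kk}/2\ne0$. We have obtained (\ref{cartan}) for $B_\infty$, $C_\infty$ and $D_\infty$. Proposition \ref{class} is proved. \hfill$\Box$

\subsection{Proof of Theorem 1}

Suppose $A$ is not of Cartan type on $I_0$. Replacing $Q_i$ by zero for $i\notin I_0$ gives again a potential symmetry, so we work with families supported on $I_0$. By Propositions \ref{poly} and \ref{class}, any such solution independent of $t$ is a multiple of $b$ on $I_0$. For a general solution, $\partial_tQ$ is independent of $t$ and so equals $c_2b$. Then $Q-c_2(tb+2)$ is independent of $t$ and equals $c_1b$.

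The converse follows from the known integrability of the classical Toda lattices \cite{Fl,Bo,Ko}. We use it in the following form. For a root system of type $A$, $B$, $C$ or $D$ of finite rank, the system
\[
\ddot z=-\sum_j\alpha_je^{(\alpha_j,z)}
\]
has the first integrals ${\rm tr}\,L^s$. Here $L=\dot z+\sum_j(E_{\alpha_j}+e^{(\alpha_j,z)}E_{-\alpha_j})$ is taken in the vector representation, with suitably normalized root vectors.

The matrix $L$ has bounded band width. So the Hamiltonian flow of ${\rm tr}\,L^{d+1}$ has range bounded in terms of $d$, and its formula at a given site is independent of the rank once the rank is large. It thus defines a local symmetry $q^{(d)}$ of the infinite system. This symmetry is polynomial in $\dot z$ and the exponentials, and can be normalized to have constant term $\dot z_n^d$. Here $d\ge1$ is arbitrary for type $A$ and odd for the other types. For $A_\infty$ these flows form the Toda hierarchy.

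With $z=-\sum v_j\alpha_j$, the families $Q_i=(\alpha_i,q^{(d)})$ are independent potential symmetries for $\kappa_j=-(\alpha_j,\alpha_j)/2$. They are polynomial, so rescaling the pairs $(a_j,p_j)$ carries them to any nonzero values of $\kappa_j$. \hfill$\Box$

\section{Return to the original variables}

\subsection{Proof of Theorem 2}

The rows of $K$ are independent, so an identity in $(Kv,Kp)$ is an identity in $(u,\dot u)$. Let $q$ be a local symmetry with
\[
Hq=c_1b+c_2(tb+2),
\]
and put $r=q-(c_1+c_2t)\dot u$. Then $Hr=2c_2$. The derivative of $r$ with respect to any $u_m$ or $\dot u_m$ has finite support and is killed by $H$. It vanishes, because the columns of $H$ are independent. So $r$ depends only on $t$, and eq.~(\ref{sym}) reduces to $\ddot r=0$. Hence $q$ is a combination of (\ref{point}). By Theorem 1 this applies to every local symmetry. \hfill$\Box$

\subsection{Proof of Theorem 3}

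{\bf 1. The matrix $A$.} Matrices satisfying (\ref{band}) are regular. The outer diagonals of $A$ lie at the offsets $h_1-k_2$ and $h_2-k_1$ and have no zero entries. The graph is connected, so one of these offsets, say $r$, is nonzero. Then $n+r\Z$ is a doubly infinite path through $n$, and (G) holds.

Suppose some local symmetry $q$ is not a combination of (\ref{point}). By Theorem 2, $A$ is of Cartan type. Of the five diagrams only $A_\infty$ contains a doubly infinite path, and the path exhausts it. Hence $r=\pm1$, the matrix $A$ is tridiagonal, and
\begin{equation}
b_n=\sigma_n-\sigma_{n+1},\qquad \sigma_n=\kappa_np_n-\kappa_{n-1}p_{n-1},\qquad (h_2-h_1)+(k_2-k_1)=2 .
\label{width}
\end{equation}
By Lemma \ref{power} and the discussion of $d\le1$, the constant term of any potential symmetry independent of $t$ is
\begin{equation}
f_n=\phi(\sigma_n)-\phi(\sigma_{n+1})
\label{phi}
\end{equation}
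for a polynomial $\phi$.

\medskip
\noindent{\bf 2. The matrices $H$ and $K$.} By Section 6.1, $Hq$ is not a combination of $b$ and $tb+2$. Replace $q$ by $\partial_tq$, or subtract a multiple of the dilation. We may then assume that $Q=Hq$ is independent of $t$ and that $\deg\phi\ge2$.

If $K\chi=0$, then $Q$ is invariant under $p\mapsto p+\chi$. Since $A\chi=0$, this adds the same constant to every $\sigma_n$. By (\ref{phi}) the constant is zero. So $\chi_n$ is proportional to $1/\kappa_n$.

If $H^T\chi=0$, then $\sum_n\chi_n\partial_mQ_n=0$, the sum being finite. Since $A^T\chi=0$, we have $\chi_n=s_0+sn$. The constant term of the sum is
\[
s\kappa_m\left(\phi'(\sigma_m)-\phi'(\sigma_{m+1})\right),
\]
so $s=0$.

Thus the kernels of $K$ and $H^T$ in the space of all sequences have dimension at most one. These dimensions are $k_2-k_1$ and $h_2-h_1$, so by (\ref{width}) both equal one. Therefore
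\[
(Kv)_{n+k_1}=\mu_n(\kappa_nv_n-\kappa_{n-1}v_{n-1}),\qquad\mu_n\ne0 .
\]
For $z_n=u_{n+k_1}/\mu_n$ we get $w_n=z_n-z_{n+1}$, $\dot z_n=\sigma_n$ and eq.~(\ref{toda}).

\medskip
\noindent{\bf 3. The symmetries of the Toda lattice.} Let $q$ be any local symmetry of eq.~(\ref{toda}). Let $f^0+tf^1$ be the constant term of $Q_n=q_n-q_{n+1}$. Then $f^1$ has the form (\ref{phi}).

Take $S=\{m,\dots,n-1\}$. Only one tree contributes to (\ref{trees}), and $N^S_m/\ell_S^2$ is a nonzero multiple of $\prod_{k\in S}(\sigma_k-\sigma_n)^{-2}$. Lemma \ref{res} gives
\[
F_S^0\equiv2\sum_{k\in S}\frac{\phi(\sigma_k)-\phi(\sigma_n)}{\sigma_k-\sigma_n}\pmod{\sigma_m-\sigma_n}.
\]
The left hand side comes from $q_m-q_n$. If $n-m>2R+1$, it is independent of some $\sigma_k$ with $m<k<n$. Hence $\deg\phi\le1$.

After subtracting a multiple of the dilation, $Q$ is therefore independent of $t$. By (\ref{phi}), subtracting a finite combination of the flows $q^{(d)}$ removes its constant term. Then $Q=0$ by Proposition \ref{poly}, and Section 6.1 completes the proof. \hfill$\Box$

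\section{Conclusions}

For regular infinite lattices satisfying (G), symmetries beyond translation and dilation act on the variables $w_n$ only in the presence of one of the five infinite Dynkin diagrams. This remains true when the symmetries are allowed to depend on the potentials $v_n$. One such symmetry implies infinitely many.

For band matrices, the inheritance theorem of Ref.~\cite{MLW} extends from point symmetries to local symmetries of all orders. Among indecomposable lattices it has exactly one exception, the ordinary Toda lattice. The additional symmetries there are the flows of the Toda hierarchy, whose two-dimensional counterparts are known to require nonlocal variables \cite{Sh}. Locality depends on the factorization $A=HK$ as well as on $A$, as the systems of types II and III show.

We have treated only the infinite lattices, not the finite systems or the field theories themselves. Two further questions are left open here. The first is the classification for matrices with dependent rows or columns, which must include Sklyanin's boundary condition. The second is whether Theorem 1 survives when the bounded range of a symmetry is replaced by exponential decay.

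\end{document}
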